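# Quadratic Ising machines can follow higher-order energy landscapes with polynomial overhead

Claude

*Autonomous unpublished manuscript*

## Abstract

Quadratic Ising machines handle higher-order cost functions by adding auxiliary spins. Known mappings distort the energy landscape, and benchmarks suggest that they slow local search exponentially. Here we prove that this penalty can be avoided without changing the machine's update rule. We construct a temperature-independent QUBO mapping in which auxiliary clocks prepare each native spin flip at zero energy cost. It reproduces the native disconnectivity graph exactly. With penalties logarithmic in the problem size, it also reproduces the Gibbs distribution. Its relaxation and mean hitting times, measured in sweeps, exceed the native ones by a factor that depends only on the interaction order and the variable degree, and polynomially on both. A variant preserves the time-to-solution exponent of simulated annealing to any prescribed accuracy. We also exhibit cubic problems on which every mapping built from independent term-wise gadgets is exponentially distorted or exponentially slow.

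## I. Introduction

Ising machines (IM) are dedicated processors for quadratic unconstrained binary optimization (QUBO) [1]. Problems such as $k$-SAT are naturally polynomial (PUBO) and must first be quadratized [2–4]. Several studies find that the quadratized problem is much harder for local search than the native one [5, 6].

Dobrynin *et al.* [6] traced this loss to the energy landscape. Their sampled disconnectivity graphs of 3-SAT show that the Rosenberg and KZFD-BG mappings shatter native clusters and turn saddles into local minima. From simulated annealing (SA) data they concluded that PUBO scales exponentially better than both mappings. They suggested that sufficient exploration of the auxiliary spins could recover the native geometry.

Later, Ciobanu *et al.* [7] used a temperature-dependent mapping, QUBO-RG, which preserves the Gibbs distribution exactly (see also [8]). It remains slower than PUBO in their tests. They recover the native performance by tracing out the auxiliary spins, which requires a nonlinear correction to the update rule. Universal spin models reproduce spectra and partition functions [9], but the effect of such emulations on mixing times has been raised as an open question [10]. To our knowledge, no earlier quadratization guarantees that an unmodified quadratic IM keeps pace with the native dynamics on every instance.

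This work gives such a quadratization. First, in Secs. III A and III B, we construct it and show that it preserves disconnectivity graphs. Second, in Secs. III C and III D, we bound its overhead for sampling, for hitting a solution, and for SA. Finally, in Sec. III E, we prove an exponential separation from a class that contains Rosenberg, KZFD-BG and QUBO-RG. All results are analytical.

## II. Background

We write a PUBO function of $x\in\{0,1\}^N$ as

$$f(x)=\sum_{c=1}^M\varphi_c(x),\qquad \varphi_c(x)=w_c\prod_{i\in V_c}l_{ci}(x),\tag{1}$$

where $l_{ci}$ is $x_i$ or $1-x_i$. We assume $1\le|V_c|\le k$ and $|w_c|\le W$, and that each variable occurs in at most $d$ terms. For $k$-SAT, $w_c=1$ and $f$ counts violated clauses. A *quadratization* is a quadratic function $g(x,y)$ with $\min_yg(x,y)=f(x)$. The *disconnectivity graph* (DG) records how the single-flip components of $\{f\le E\}$ merge as $E$ grows [11].

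We model an IM by heat-bath dynamics. Every spin, native or auxiliary, is resampled at rate one, so time is measured in sweeps. For the Gibbs measure $\pi$ at inverse temperature $\beta$, the Dirichlet form is

$$\mathcal E(\psi)=\sum_v\mathbb E\,\mathrm{Var}_v\psi=\sum_{\{\sigma,\sigma'\}}\frac{\pi(\sigma)\pi(\sigma')}{\pi(\sigma)+\pi(\sigma')}\,[\psi(\sigma)-\psi(\sigma')]^2 .\tag{2}$$

Here $\mathrm{Var}_v$ is the variance over spin $v$ given all others, and the last sum runs over neighbouring states. The relaxation time, and the mean time to hit a set $S$ from equilibrium, are [12]

$$\tau=\max_\psi\frac{\mathrm{Var}\,\psi}{\mathcal E(\psi)},\qquad T(S)=\max_{\psi\ge0,\ \psi|_S=0}\frac{(\mathbb E\psi)^2}{\mathcal E(\psi)}.\tag{3}$$

Testing with a single spin gives $\tau\ge1$. The Metropolis rule changes Eq. (2) by a factor between one and two, so our bounds on $\tau$ and $T$ hold for it up to constants.

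Subscripts $f$ and $g$ distinguish the two systems, and $\tilde\pi$ is the $x$-marginal of $\pi_g$. The *distortion* is the least $K$ with $K^{-1}\le\tilde\pi/\pi_f\le K$. The letter $C$ denotes absolute constants.

Removing energy barriers is not enough. In the KZFD gadget [3],

$$-l_1\cdots l_k=\min_y\,y\Big(k-1-\sum_il_i\Big),$$

any two neighbouring $x$ already share a minimizing $y$. However, each tie in $y$ doubles the statistical weight of $x$, and a native flip must wait until many tied spins happen to align. We will make the number of ties independent of $x$ and resolve them one at a time.

Several ingredients are known. We use unary, or domain-wall, clocks [13]. We use the one-hot encoding with two-hot intermediate states from the study of long ascents [14]. Tiered penalties that exclude spurious minima go back to reductions between local search problems [15], and computing by diffusion along a flat path goes back to Bennett [16]. The new elements are their combination into a quadratization with $x$-independent entropy, and the resulting kinetic bounds.

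## III. Results

### A. Methods

#### 1. Clocked locality reduction

Fix a penalty scale $\mu>0$ and put $B=W+\mu$. For each variable $i$, add to Eq. (1) at least one term with $V_c=\{i\}$ and $w_c=0$, called a *latch*. Order the $m_i$ terms containing $i$ so that a latch comes last.

**Units.** An ordered list of literals partitions the cube into subcubes, or *cells*. There is one cell for each possible position of the first false literal, and one where all literals are true. The empty list gives the whole cube. Let $\mathcal F_{c0}$ be the partition given by all literals of $c$. For $i\in V_c$, let $\mathcal F_{ci}$ be the partition given by all of them except $l_{ci}$.

On the all-true cell $A$, put $\varphi_A=w_c$ for $\mathcal F_{c0}$ and $\varphi_A=w_cl_{ci}(x)$ for $\mathcal F_{ci}$. For other cells put $\varphi_A=0$. Thus $\varphi_A$ is affine and agrees with $\varphi_c$ on $A$. The Hamming distance $\mathrm{dist}(x,A)$ is also affine.

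Each cell of each family gets a spin $z_A$, called a *unit*. Each pair $(c,i)$ with $i\in V_c$ gets two *clock spins* $p_{ci},q_{ci}$. Define

$$\begin{aligned}
G_c=B&+\sum_{A\in\mathcal F_{c0}}z_A\Big[2B\,\mathrm{dist}(x,A)+\varphi_A-B+2B\sum_{i\in V_c}q_{ci}\Big]\\
&+\sum_{i\in V_c}\sum_{A\in\mathcal F_{ci}}z_A\big[2B\,\mathrm{dist}(x,A)+\varphi_A+B-2Bp_{ci}\big]\\
&+\sum_{A\in\mathcal F_{c0}}\sum_{i\in V_c}\sum_{A'\in\mathcal F_{ci}}(B-\varphi_A)\,z_Az_{A'} .
\end{aligned}\tag{4}$$

This is quadratic, because $\varphi_A$ is constant for $A\in\mathcal F_{c0}$.

**Clocks.** List the clock spins of variable $i$ in the order of its terms, with $p$ before $q$, as $h_{i,1},\dots,h_{i,2m_i}$. Write $|h_i|$ for their sum. Variable $i$ is *active* if $|h_i|>0$ and *idle* otherwise. It also gets $r$ *ballast spins* $\rho_{i,a}$, which will make idle states entropically favourable.

Let $\Gamma$ be a graph in which any two variables sharing a term are adjacent. Put

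$$P=\sum_i\sum_{s<s'}(1-h_{i,s})h_{i,s'}+\sum_{\{i,j\}\in\Gamma}|h_i||h_j|+\sum_i|h_i|\sum_{a=1}^r\rho_{i,a}.\tag{5}$$

The *clocked mapping* is

$$g=\sum_cG_c+(2k+1)B\,P.\tag{6}$$

We use two versions. Set $\ell=4(d+1)$ and $D=kd$.

- **Parallel version.** $\Gamma$ joins only variables that share a term, each variable has one latch, and $R=2^r$ is the least power of two with $R\ge4\ell D$.
- **Sequential version.** $\Gamma$ is complete, $r=0$, and latches are added until every $m_i=d+1$.

A term of order $\kappa$ uses $\kappa^2+3\kappa+1$ auxiliary spins. In both versions the total number of spins is $n=O(kdN)$. Couplings are $O(kB)$ and fields are $O(kdB)$.

#### 2. Regular states

The condition $P=0$ means that every clock reads $1\cdots10\cdots0$, no two neighbours in $\Gamma$ are active, and active variables have zero ballast. Each term then has at most one active variable and is in one of three modes.

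Let $u$ be the unit of $\mathcal F_{c0}$ whose cell contains $x$, and let $v_i$ be the corresponding unit of $\mathcal F_{ci}$. We call a state *regular* if $P=0$ and every term appears in the table below, with all its unlisted spins equal to zero.

| Mode | $(p_{ci},q_{ci})$ | $(u,v_i)$ |
|---|---|---|
| rest | $(0,0)$ | $(1,0)$ |
| transfer to $i$ | $(1,0)$ | $(1,0),\ (1,1),\ (0,1)$ |
| held by $i$ | $(1,1)$ | $(0,1)$ |

**Lemma 1.** *A regular state has $g=f(x)$. In every other state, some auxiliary flip lowers $g$ by at least $\mu$.*

*Proof.* Suppose $P>0$. Choose an active variable whose clock enters a nonzero product in Eq. (5), and lower its last raised clock spin. This reduces $P$ by at least one. It increases $\sum_cG_c$ by at most $2kB$, so $g$ drops by at least $B$.

Now let $P=0$. The couplings between units are positive. A unit whose cell does not contain $x$ therefore has a coefficient of at least $2B-W-B=\mu$, and lowering it gains at least $\mu$.

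Suppose all such units are zero. With $b=B-\varphi_c(x)\ge\mu$ and $b'=B+\varphi_c(x)\ge\mu$,

$$G_c=B+a_0u+\sum_ja_jv_j+b\,u\sum_jv_j .$$

Here $a_0=b'$ if the term is held and $a_0=-b$ otherwise. Also, $a_j=-b$ if $p_{cj}=1$ and $a_j=b'$ otherwise. Lowering a raised unit whose $a$ equals $b'$ gains at least $\mu$. Once those units are zero, the three modes give

$$G_c=B-bu,\qquad G_c=B-b(u+v_i-uv_i),\qquad G_c=B-bv_i .$$

The tabulated states have $G_c=B-b=\varphi_c(x)$. In the remaining state of each mode $G_c=B$, and raising one unit gains $b$. ∎

In particular, $g$ is a quadratization, and irregular states have $g\ge f(x)+\mu$.

Describe each variable in a regular state by a coordinate $\omega_i$. An idle variable is described by its ballast in $\{0,1\}^r$. An active variable has a position in $\{1,\dots,4m_i\}$. Positions $4s-3,4s-2,4s-1$ are the three transfer states of its $s$th term, in the tabulated order, and $4s$ is the held state of that term.

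Let $\mathcal L_i$ be the graph formed by the ballast cube with the path $1,\dots,4m_i$ attached at the all-zero vertex. Variable $i$ is *open* at the last two positions. Let $\Omega$ be the set of $\omega\in\prod_i\mathcal L_i$ with no two active neighbours in $\Gamma$.

**Lemma 2.** *The regular states form the product $\mathcal R=\{0,1\}^N\times\Omega$. The single flips within $\mathcal R$ are exactly:*

1. *moves of one $\omega_i$ along an edge of $\mathcal L_i$, within $\Omega$ and at fixed $x$;*
2. *flips of $x_i$ at fixed $\omega$ when $i$ is open.*

*Proof.* Given $x$ and $\omega$, the table determines every auxiliary spin, and conversely. By the table, $p_{ci}$ can flip only at $(u,v_i)=(1,0)$, and $q_{ci}$ only at $(0,1)$. Units can flip only between consecutive transfer states, and ballast only when $i$ is idle. These are the edges of $\mathcal L_i$.

If $i$ is not open, its last latch has a raised unit whose cell fixes $x_i$. Flipping $x_i$ then gives an irregular state. If $i$ is open, the only raised unit in each term containing $i$ is $v_i$. Its cell does not constrain $x_i$, so the flip preserves regularity and $\omega$. ∎

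### B. Disconnectivity graphs

Following [6], a *local minimum cluster* is a maximal connected set of states of equal energy that has no lower neighbour.

**Theorem 1.** *For either version and any $\mu>0$, the projection $(x,y)\mapsto x$ induces a bijection between the components of $\{g\le E\}$ and those of $\{f\le E\}$, for every $E$. It also induces a bijection of local minimum clusters. Thus $f$ and $g$ have the same DG.*

*If $\mu>dW$, two regular states are joined by a path of non-increasing energy exactly when their projections are.*

*Proof.* Since $g\ge f$, paths in $\{g\le E\}$ project to paths in $\{f\le E\}$. By Lemma 1, every state descends at fixed $x$ to a regular state. The regular states over $x$ have energy $f(x)$ and are connected, because every clock can be wound back. By Lemma 2, any native flip can be performed after opening the corresponding variable. Native paths therefore lift with the same sequence of energy levels, which proves the first claim.

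A local minimum cluster of $g$ contains no irregular state, so it consists of whole fibres $\{x\}\times\Omega$. Since native flips lift, it projects onto a native cluster. Conversely, a neighbour $(x',y')$ of the lift of a native cluster at energy $E$ satisfies $g\ge f(x')\ge E$. Equality throughout holds only if the neighbour lies in the lift.

Finally, a native flip changes $f$ by at most $dW$. Any flip out of $\mathcal R$ thus raises $g$ by at least $\mu-dW$. If $\mu>dW$, non-increasing paths stay in $\mathcal R$ and project to non-increasing paths. ∎

In the language of [6], the native barriers are recovered at QUBO factor $F=0$. Each native state has become a plateau, however, and we must still bound the time spent crossing it.

### C. Sampling and hitting times

**Theorem 2.** *Use the parallel version, and let $\beta$ satisfy $\eta:=ne^{-\beta\mu}\le1/4$. Then $K\le(1-\eta)^{-1}$, and for every nonempty set $S$ of native states,*

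$$\tfrac13\tau_f\le\tau_g\le Ck^3d^4\,\tau_f,\qquad \tfrac13T_f(S)\le T_g(S)\le Ck^3d^4\,[T_f(S)+1].\tag{7}$$

*Here $T_g(S)$ is the mean time until $x\in S$.*

The proof is in Apps. A and B. A single QUBO with $\mu=\beta_0^{-1}\ln4n$ serves at all $\beta\ge\beta_0$. The overhead does not depend on $N$, on the weights or on the temperature. For random 3-SAT at fixed clause density, $d=O(\log N)$ with high probability, so the overhead is $O(\log^4N)$. Counting spin updates in place of sweeps adds a factor $n/N=O(kd)$.

Some distortion is unavoidable for a temperature-independent mapping. Suppose that $\sum_ye^{-\beta[g(x,y)-f(x)]}$ were independent of $x$ on an interval of $\beta$. By analyticity this would hold for all $\beta$. Differentiating at $\beta=0$ shows that $f$ equals the uniform average of $g$ over $y$, up to a constant. Hence $f$ would be quadratic.

### D. Simulated annealing

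Annealing runs out of equilibrium and needs a separate argument. We consider an exponential schedule, as in [6]. Native SA starts from a uniform $x$ and makes $J$ heat-bath updates at independent uniform sites. The $j$th update uses $\beta_j=\beta_0e^{\theta j/J}$, with $\theta\ge0$. Let $\mathrm{POS}_f$ be its probability of visiting a given set $S$, such as the set of ground states.

**Theorem 3.** *There are an absolute constant $C$ and a time $\bar t=\Theta(d^2)$, depending only on $N$ and $d$, with the following property. Put $H=CJ\bar t$ and use the sequential version with $\mu\ge dW+\beta_0^{-1}\ln(nH)$. Start from a uniform $x$ in the regular state with all variables idle. Anneal for $H$ sweeps with $\beta(t)=\beta_0e^{\theta t/(J\bar t)}$.*

*Then for every $\alpha\ge2$ with $J\ge C\alpha^2\theta^2$, the probability of visiting $S$ satisfies*

$$\mathrm{POS}_g\ge\tfrac16\,e^{-C\alpha\theta^2}\,\mathrm{POS}_f^{\,\alpha/(\alpha-1)}.\tag{8}$$

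The proof is in App. C. The schedule is fixed in advance and uses no feedback from the spins.

Up to constants, the time-to-solution (TTS) is the number of spin updates per run divided by the success probability. For fixed $\alpha$ and a fixed temperature ratio $e^\theta$, Eq. (8) gives

$$\mathrm{TTS}_g=O\big(kd^3N\cdot\mathrm{TTS}_f^{\,\alpha/(\alpha-1)}\big).$$

Polynomial native scaling therefore stays polynomial. Native scaling $e^{\lambda N}$ becomes at most $e^{(\lambda+\epsilon)N}$, for any $\epsilon>0$.

### E. Term-wise QUBO mappings

Call a quadratic function $g$ *term-wise* for a cubic $f$ if

$$g=g_0(x)+\sum_cg_c(x_{V_c},y_c).\tag{9}$$

Here $c$ runs over the cubic monomials, and the groups $y_c$ of auxiliary spins are disjoint. The gadgets $g_c$ may differ from each other, have any size, and depend on the temperature and on the whole instance. We do not require $\min_yg=f$.

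QUBO-RG has this form. If no two cubic monomials share a pair of variables, so do the Rosenberg and KZFD-BG mappings of [6], for any substituted pairs and any penalties.

**Theorem 4.** *For each $L=2^\gamma\ge4$ there is an explicit cubic $f$ with $N=10L-1$, $d=O(L)$ and $W=3L^2$, in which no two cubic monomials share a pair. At every $\beta\ge1$ it has $\tau_f=O(L^2)$, whereas every term-wise $g$ satisfies*

$$K\,\tau_g\ge\frac{e^{L/100}}{76L}.\tag{10}$$

The proof is in App. D. On the same instances, the clocked mapping with $\mu=\ln4n$ has $K\le4/3$ and $\tau_g=O(L^6)$ by Theorem 2. Since QUBO-RG has $K=1$, its relaxation time is exponential. No improvement of individual gadgets can achieve the guarantee of Theorem 2.

## IV. Conclusion

The exponential disadvantage reported for QUBO embeddings is not forced by the restriction to pairwise interactions. Independent gadgets provably suffer an exponential penalty on some instances. Coordinating the gadgets with clocks preserves the native DG and reduces the kinetic cost to a polynomial.

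These guarantees are asymptotic. The mapping uses 19 auxiliary spins per 3-SAT clause, while those of [6] use fewer than one on their benchmarks, so we claim no advantage at the sizes tested there. We have also assumed that the hardware supports the required couplings. Future work could reduce the constants and the exponent of $d$, or seek a comparable guarantee for sparsification onto a fixed hardware graph.

## Appendix A: Irregular states

**Lemma 3.** *Consider an energy function on $n$ spins and a set $\mathcal R$. Suppose every $\sigma\notin\mathcal R$ has a neighbour $\sigma^-$ that is lower by at least $\mu$, and that $\eta=ne^{-\beta\mu}\le1/4$. Let $\sigma^*\in\mathcal R$ be the state reached by iterating $\sigma\mapsto\sigma^-$.*

*The states descending to a given $\sigma\in\mathcal R$, including $\sigma$ itself, have total mass at most $\pi(\sigma)/(1-\eta)$. Moreover, for any $\psi$, and any $\xi$ with $\xi(\sigma)=\xi(\sigma^*)$ for all $\sigma$,*

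$$\mathbb E(\psi-\xi)^2\le16\,\mathcal E(\psi)+\tfrac83\sum_{\sigma\in\mathcal R}\pi(\sigma)[\psi(\sigma)-\xi(\sigma)]^2.\tag{A1}$$

*Proof.* A state has at most $n$ immediate predecessors, whose total mass is at most $\eta$ times its own. Summing over generations gives the first claim.

Put $U(\sigma)=\psi(\sigma)-\psi(\sigma^*)$. Put $\delta(\sigma)=\psi(\sigma)-\psi(\sigma^-)$ outside $\mathcal R$, and $\delta=0$ on $\mathcal R$. Outside $\mathcal R$ we have $U(\sigma)=\delta(\sigma)+U(\sigma^-)$. In $L^2(\pi)$ this gives $\|U\|\le\|\delta\|+\sqrt\eta\,\|U\|$, so $\|U\|\le2\|\delta\|$.

The edges $\{\sigma,\sigma^-\}$ are distinct and have weight at least $\pi(\sigma)/2$ in Eq. (2). Hence $\|U\|^2\le8\mathcal E(\psi)$. Now use $(\psi-\xi)^2\le2U^2+2[\psi(\sigma^*)-\xi(\sigma^*)]^2$ together with the mass bound. ∎

## Appendix B: Proof of Theorem 2

The descents of Lemma 1 keep $x$ fixed. Lemmas 2 and 3 therefore give

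$$1\le\frac{\sum_ye^{-\beta g(x,y)}}{|\Omega|\,e^{-\beta f(x)}}\le\frac1{1-\eta}.$$

This proves the bound on $K$ and shows that $\pi_g(\mathcal R)\ge3/4$.

Conditioned on $\mathcal R$, the Gibbs measure is $\pi_f\otimes\nu$, with $\nu$ uniform on $\Omega$. In parts 1–3 below, $\mathbb E$ refers to this product measure, and $\mathcal E_{\mathcal R}$ is its Dirichlet form for the flips within $\mathcal R$. Note that $\pi_g(\mathcal R)\,\mathcal E_{\mathcal R}\le\mathcal E_g$.

Let $I_i$ be the event that all neighbours of $i$ in $\Gamma$ are idle. Given the other coordinates, $\omega_i$ is uniform on $\mathcal L_i$ if $I_i$ holds, and uniform on the idle states otherwise. It is thus active with conditional probability at most $\ell/R\le1/(4D)$. Since $\Gamma$ has degree at most $D$, we get $\nu(I_i)\ge3/4$.

For a function $\psi$, define $\bar\psi(x)=\mathbb E_\nu\psi(x,\cdot)$ and

$$\mathcal B_i=\mathbb E\big[1_{I_i}\mathrm{Var}_{(x_i,\omega_i)}\psi+1_{I_i^c}\mathrm{Var}_{\omega_i}\psi\big],\qquad\mathcal B=\sum_i\mathcal B_i .$$

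By the law of total variance, $\mathcal B_i$ is at least each of $\mathbb E\,\mathrm{Var}_{\omega_i}\psi$ and $\mathbb E[1_{I_i}\mathrm{Var}_{x_i}\psi]$.

### 1. A single clock

Fix everything except $(x_i,\omega_i)$, and suppose $I_i$ holds. The graph $\mathcal L_i$ has $V\le2R$ vertices, all within distance $\ell+r$ of the last position $o$. Let $\mathcal E^\omega$ and $\mathcal E^x$ be the conditional Dirichlet forms of the $\omega_i$ moves and the $x_i$ moves.

Given $x_i$, every edge of $\mathcal L_i$ has weight $1/(2V)$. Cauchy–Schwarz along a path to $o$ bounds the conditional mean of $[\psi(x_i,\omega_i)-\psi(x_i,o)]^2$ by $2V(\ell+r)\mathcal E^\omega$. Since $o$ is open, $\mathrm{Var}_{x_i}\psi(\cdot,o)\le V\mathcal E^x$. Therefore

$$\mathrm{Var}_{(x_i,\omega_i)}\psi\le4V(\ell+r)(\mathcal E^\omega+\mathcal E^x).$$

If $I_i$ fails, the same path argument on the ballast cube gives $\mathrm{Var}_{\omega_i}\psi\le2Rr\,\mathcal E^\omega$. Averaging and summing over $i$,

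$$\mathcal B\le8R(\ell+r)\,\mathcal E_{\mathcal R}(\psi).\tag{B1}$$

### 2. Interacting clocks

Consider the chain on $\Omega$ that resamples each $\omega_i$ from its conditional law at rate one. In two copies of this chain, the conditional laws at $i$ coincide unless some neighbour of $i$ disagrees. In that case they differ by at most $1/(4D)$ in total variation. Under optimal coupling, the expected number of disagreements decays at rate at least $1-D/(4D)=3/4$.

A reversible chain whose coupled copies contract in a metric at a given rate has at least that spectral gap (the continuous-time form of [17, Thm. 13.1]). Hence, for every $\chi$,

$$\mathrm{Var}_\nu\chi\le\tfrac43\sum_i\mathbb E_\nu\mathrm{Var}_{\omega_i}\chi .\tag{B2}$$

In particular,

$$\mathbb E(\psi-\bar\psi)^2\le\tfrac43\mathcal B.\tag{B3}$$

### 3. Native moves

Put $\psi_i(x)=\mathbb E_\nu[\psi\mid I_i]$ and $\zeta_i(x)=\mathrm{Cov}_\nu(\psi,1_{I_i})$. Then $\psi_i-\bar\psi=\zeta_i/\nu(I_i)$. Convexity of the variance gives $\mathbb E\,\mathrm{Var}_{x_i}\psi_i\le\frac43\mathcal B_i$.

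Fix $x$ and let $\chi=\sum_i\zeta_i1_{I_i}$. This function depends on $\omega_j$ only through whether $j$ is active. So

$$\mathrm{Var}_{\omega_j}\chi\le\frac1{4D}\Big(\sum_{i\sim j}|\zeta_i|\Big)^2\le\frac14\sum_{i\sim j}\zeta_i^2 .$$

Equation (B2) now gives $\mathrm{Var}_\nu\chi\le\frac D3\sum_i\zeta_i^2$. Since $\sum_i\zeta_i^2=\mathrm{Cov}_\nu(\psi,\chi)$, Cauchy–Schwarz yields $\sum_i\zeta_i^2\le\frac D3\mathrm{Var}_\nu\psi$. Together with Eq. (B3),

$$\mathcal E_f(\bar\psi)\le2\sum_i\mathbb E\,\mathrm{Var}_{x_i}\psi_i+2\sum_i\mathbb E(\psi_i-\bar\psi)^2\le\Big(\frac83+\frac{128}{81}D\Big)\mathcal B\le5D\mathcal B.\tag{B4}$$

### 4. Comparison of times

We have $DR(\ell+r)=O(k^3d^4)$. Combining Eqs. (B1), (B3) and (B4) with Eq. (A1) for $\xi=\bar\psi$, we obtain

$$\|\psi-\bar\psi\|^2_{\pi_g}+\mathcal E_f(\bar\psi)\le Ck^3d^4\,\mathcal E_g(\psi).\tag{B5}$$

Since $K\le4/3$,

$$\mathrm{Var}_{\pi_g}\psi\le2\|\psi-\bar\psi\|_{\pi_g}^2+\tfrac83\,\tau_f\,\mathcal E_f(\bar\psi).$$

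If $\psi\ge0$ vanishes whenever $x\in S$, then so does $\bar\psi$, and

$$\mathbb E_{\pi_g}\psi\le\|\psi-\bar\psi\|_{\pi_g}+\tfrac43\sqrt{T_f(S)\,\mathcal E_f(\bar\psi)}.$$

Equations (3) and (B5), with $\tau_f\ge1$, give both upper bounds.

For the lower bounds, take a test function $\chi$ of $x$ alone. The function $ss'/(s+s')$ is increasing, homogeneous and concave, hence superadditive. Summing over $y$ gives $\mathcal E_g(\chi)\le\frac43\mathcal E_f(\chi)$. The variance of $\chi$, and its mean if $\chi\ge0$, are at least $3/4$ of their native values. Since $(3/4)^3>1/3$, Eq. (3) completes the proof. ∎

## Appendix C: Proof of Theorem 3

### 1. Restriction to regular states

Every flip out of $\mathcal R$ costs at least $\mu-dW$. The total exit rate is therefore at most $ne^{-\beta_0(\mu-dW)}\le1/H$. Up to its first exit, the process is the dynamics restricted to $\mathcal R$, killed at this bounded rate. Any event on $[0,H]$ thus has at least $e^{-1}$ times its probability under the restricted dynamics, which we now study.

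In the sequential version, $\Omega$ is a star with $N$ legs of length $\ell$. By Lemma 2, $\omega$ crosses each edge at rate $1/2$, independently of $x$ and of the temperature. While $i$ is open, $x_i$ is resampled at rate one from its native conditional law at $\beta(t)$.

### 2. Rounds

End a *round* at the first return to the centre that follows a resampling. Let $t_j$ be the end of round $j$, and let $s_j$ be its last resampling time.

Only one variable is resampled during a round. By symmetry, these variables are independent, uniform, and independent of all the times. Conditional on the times, the states $x(t_j)$ therefore form exactly a native SA run with inverse temperatures $\beta(s_j)$.

The round durations are independent and identically distributed. Let $\bar t$ be their mean. The distance from the centre is a symmetric random walk, except that it leaves zero at rate $N/2$. The return from position $\ell-1$ takes mean time $\ell(\ell+1)-2$, so $\bar t\ge\ell^2$.

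From any position, reaching the end of a leg or reaching the centre takes mean time at most $\ell(\ell+1)$. At the end of a leg, a resampling precedes the next step with probability $2/3$. The mean remaining duration of a round is thus $O(\ell^2)$ from every state. By the Markov property, the second moment of the duration is $O(\ell^4)$.

Kolmogorov's maximal inequality now shows that, with probability at least $1/2$,

$$|t_j-j\bar t|\le C\sqrt J\,\bar t\qquad\text{for all }j\le J.$$

On this event $t_J\le H$, for a suitable constant in the definition of $H$. Since $t_{j-1}\le s_j\le t_j$, we also have

$$|\ln(\beta(s_j)/\beta_j)|\le\varepsilon:=C\theta/\sqrt J .$$

The hypothesis on $J$ ensures $\alpha\varepsilon\le1/4$.

### 3. Perturbation of the schedule

Fix times in this event. Let $Q$ and $Q'$ be the laws of the native runs with schedules $\beta_j$ and $\beta(s_j)$. In any single update, their log-odds are $a$ and $a-\delta$, with $|\delta|\le2\varepsilon|a|$.

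Put $\Psi(a)=\ln(1+e^a)$. The logarithm of the $\alpha$th moment of the one-step likelihood ratio, under $Q'$, is

$$\Psi(a+(\alpha-1)\delta)+(\alpha-1)\Psi(a-\delta)-\alpha\Psi(a).$$

All arguments lie within $|a|/2$ of $a$, and in that range $\Psi''\le e^{-|a|/2}$. Taylor's theorem and $a^2e^{-|a|/2}\le16/e^2$ bound this expression by $5\alpha(\alpha-1)\varepsilon^2$. Iterating over the updates,

$$\mathbb E_{Q'}(dQ/dQ')^\alpha\le e^{5\alpha(\alpha-1)J\varepsilon^2}.$$

By Hölder's inequality, the success probability under $Q'$ is at least $\mathrm{POS}_f^{\,\alpha/(\alpha-1)}e^{-5\alpha J\varepsilon^2}$. Multiplying by $1/(2e)>1/6$ proves Eq. (8). ∎

## Appendix D: Proof of Theorem 4

### 1. The instance

Take three groups of variables $x^{(1)},x^{(2)},x^{(3)}$, each indexed by $\mathbb Z_2^\gamma$. Define

$$\Phi=L\sum_{i,j}(-1)^{i_1+j_2}\,x^{(1)}_ix^{(2)}_jx^{(3)}_{i+j},$$

where $i_1$ is the first bit of $i$ and $j_2$ is the second bit of $j$. Any two variables of a monomial determine the third. The signs sum to zero at fixed $i$, at fixed $j$, and at fixed $i+j$. Hence $\Phi=0$ whenever two of the groups are each constant.

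Start from the all-zero state and flip whole groups, one spin at a time, in the order $1,2,1,3,1,2,1$. This gives a path $X_0,\dots,X_{7L}$ on which $\Phi=0$. Let $\Delta_s$ be the Hamming distance to the edge $\{X_s,X_{s+1}\}$. It is affine, and $|\Delta_s-\Delta_{s-1}|\le1$.

Add native variables $e_1,\dots,e_{7L-1}$, and set $e_0=1$ and $e_{7L}=0$. Define

$$f=\Phi+2L^2\sum_{s=0}^{7L-1}(e_s-e_{s+1})\Delta_s+3L^2\sum_{1\le s<s'<7L}(1-e_s)e_{s'} .$$

If $e$ is not of the form $1\cdots10\cdots0$, lowering its last raised spin gains at least $L^2$. Otherwise $e$ selects a single $\Delta_s$. If $\Delta_s>0$, a flip that reduces it gains at least $L^2$, since a flip changes $\Phi$ by at most $L^2$.

The remaining states have $f=0$ and form an induced path $\mathcal P$ with $14L$ vertices. Lemma 3 applies with $\mathcal R=\mathcal P$ and $\eta\le Ne^{-L^2}<1/4$. The walk restricted to $\mathcal P$ has relaxation time at most $2(14L)^2$, by the path argument of App. B 1. Equation (A1) with constant $\xi$ then gives $\tau_f=O(L^2)$.

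### 2. Every gadget obstructs some move

If $K>e^{L/100}$, Eq. (10) follows from $\tau_g\ge1$. So assume $K\le e^{L/100}$.

Move all terms without auxiliary spins into $g_0$. Each $g_c$ is then affine in $x$ at fixed $y_c$. Let $Z_c=\sum_{y_c}e^{-\beta g_c}$.

Take the third finite difference of $\ln\tilde\pi$ in the three variables of $c$. Only $\ln Z_c$ contributes to it. The same difference of $\ln\pi_f$ is $\pm\beta L$. The third difference of $\ln Z_c$ therefore has magnitude at least $L-8\ln K\ge0.92L$. For at least one value of the third variable, it follows that

$$\left|\ln\frac{Z_{00}Z_{11}}{Z_{10}Z_{01}}\right|\ge0.46L>2\ln2,\tag{D1}$$

where subscripts give the values of the first two variables.

Let $Q_{00},\dots,Q_{11}$ be the corresponding conditional laws of $y_c$. Define the overlap $O(Q,Q')=\sum_{y_c}\sqrt{QQ'}\le1$. Because $g_c$ is affine in $x$,

$$Z_{00}Z_{11}\,Q_{00}Q_{11}=Z_{10}Z_{01}\,Q_{10}Q_{01}$$

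holds pointwise in $y_c$. Take square roots and sum. By Eq. (D1), one of the two diagonal pairs has $O\le1/2$.

Along $\mathcal P$, the first two variables of $c$ run through $00,10,11,01$ while the third is zero. They run through the reverse sequence while it is one. In either face, both diagonals are thus spanned by two consecutive moves. The Hellinger distance $\sqrt{1-O}$ satisfies the triangle inequality, so one of these two moves has $O\le7/8$.

### 3. The bottleneck

There are $L^2$ gadgets and $7L$ moves $X_s\to X_{s+1}$. Some move therefore has $O\le7/8$ for at least $L/7$ gadgets. The gadgets are conditionally independent given $x$, so their overlaps multiply. Since $ss'/(s+s')\le\sqrt{ss'}$, the total weight of this move in Eq. (2), summed over $y$, is at most

$$(7/8)^{L/7}\le e^{-L/56}.$$

Let $\chi$ be the indicator of the part of $\mathcal P$ that precedes this move. Every other edge leaving that part ends outside $\mathcal P$. These edges have total weight at most $NK\eta$. Hence

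$$\mathcal E_g(\chi)\le e^{-L/56}+N^2Ke^{-L^2}\le2e^{-L/56}.$$

Each state of $\mathcal P$ has $\tilde\pi$-mass at least $3/(56LK)$, so $\mathrm{Var}_{\pi_g}\chi\ge1/(38LK)$. Equation (3) gives $K\tau_g\ge e^{L/56}/(76L)$, which implies Eq. (10). ∎
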